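\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4}

\begin{document}
\title{Exact force induced triple point for two self-avoiding polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two self-avoiding polymers on the square lattice, pulled
apart at their ends, can have a triple point where a compact spiral, a
zipped and an unzipped phase coexist. Kumar, Giri and Bhattacharjee
predicted such a point from enumerations of short chains. For a
cooperative version of their model we show that the reduced free energy
is exactly the largest of three terms, at every temperature and force.
All three boundaries at the triple point are first order, and the line
of triple points ends at zero force. For the original model with any
attractive three-body interaction, we find the exact free energy and
unzipping boundary at low temperature.
\end{abstract}

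\maketitle

Double stranded DNA can be opened by heat~\cite{ps} or by pulling its
strands apart at one end~\cite{bhat}. The second route, unzipping, is
well understood for directed lattice polymers, whose boundary in the
force--temperature ($g$--$T$) plane can be computed
exactly~\cite{directed}. A directed model pulled at an interior point
even has a triple point, the third phase being an eye held open by the
force~\cite{kbs}.

Kumar, Giri and Bhattacharjee~\cite{kgb} proposed a triple point of a
different origin. Two mutually attracting self-avoiding walks appear to
have two thermal transitions~\cite{baiesi}, from a compact spiral to a
zipped phase and then to separate strands. Using enumerations with up to
16 monomers per strand and an energy balance, Ref.~\cite{kgb} argued
that the first transition continues as a vertical line in the $g$--$T$
plane until it meets the unzipping boundary. To our knowledge this
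diagram has not been proved for any self-avoiding model. The main
difficulty is the spiral transition. For the related oriented walk it
was conjectured to be first order, into a phase with no
entropy~\cite{osaw}, but both assertions were later
questioned~\cite{pd}. First-order boundaries have been proved for
self-avoiding walks pulled off a wall~\cite{wall}, where no compact
phase is involved.

Here we prove the whole diagram for a model in which the contacts that
hold the spiral together act cooperatively, with a finite range. The
strands are unrestricted self- and mutually avoiding walks. We then
determine the low temperature part of the diagram for the three-body
model of Refs.~\cite{kgb,baiesi} itself.

The strands are disjoint self-avoiding walks $P=(p_1,\dots,p_N)$ and
$Q=(q_1,\dots,q_N)$ on $\mathbb Z^2$, oriented by increasing index and
anchored at $p_1=(0,1)$, $q_1=(0,0)$. A \emph{contact} is a lattice edge
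joining $P$ to $Q$. It is a \emph{front} contact if it involves no
strand end and leaves $P$ on its right and $Q$ on its left. All other
contacts are \emph{secondary}. Front contacts zip the strands together,
and secondary contacts bind successive turns of the spiral.

A \emph{stripe pattern} is a covering of the lattice by parallel
straight strands, all running the same way and labelled alternately $P$
and $Q$. There are eight such patterns. A site is \emph{buried at depth}
$M$ if all sites at distance less than $M$ from it have the labels and
oriented bonds of one stripe pattern. Distances are in the maximum norm.
Model ${\rm A}_M$ has the energy
\begin{equation}
E=-m-\eta b-gy ,
\end{equation}
where $m$ counts front contacts, $b$ counts secondary contacts with both
monomers buried at depth $M$, and $y$ is the absolute vertical distance
between $p_N$ and $q_N$. For $M=0$ burial is no condition, so
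${\rm A}_0$ with $\eta=1$ is model A of Ref.~\cite{kgb}. A positive $M$
changes the energy of the square spiral only by a term of order
$\sqrt N$.

With $\beta=1/T$ and $\omega=e^\beta$, the partition function and the
reduced free energy are
\begin{equation}
Z_N=\sum_{P,Q}\omega^{m+\eta b}e^{\beta gy},\qquad
G=\lim_{N\to\infty}\frac1N\ln Z_N .
\end{equation}
We write $\kappa(\beta)$ for $G$ at $\eta=g=0$.

Let $\mu$ be the connective constant; it is known that
$\mu<2.68$~\cite{pt}. Let $\lambda(f)$ be the reduced free energy per
step of a single self-avoiding walk with weight $e^{fh}$, where $h$ is
its vertical displacement and $f\ge0$. This function is convex, with
$\lambda(0)=\ln\mu$. For $f>0$ it is differentiable, with
$0<\lambda'\le1$~\cite{iv}. Confining the walk to the upper half plane
does not change it~\cite{beaton}. Comparison with directed and with
unrestricted walks gives
\begin{equation}
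\ln(1+e^f)\le\lambda(f)\le f+2\ln(1+e^{-f}).
\label{lam}
\end{equation}

Our main result is that for $M\ge64$ and all $T>0$, $g\ge0$,
$\eta\ge0$, the limit $G$ exists and
\begin{equation}
G=\max\{(1+\eta)\beta,\ \kappa(\beta),\ 2\lambda(\beta g)\}.
\label{main}
\end{equation}
Moreover $\kappa$ is convex, $s(\beta)=\kappa(\beta)-\beta$ is
nonincreasing, and
\begin{equation}
\ln2\le s(\beta)\le2\ln\mu .
\label{s}
\end{equation}
There is a melting point $\beta_m$, with $\kappa=2\ln\mu$ for
$\beta\le\beta_m$ and $\kappa>2\ln\mu$ beyond it, and
\begin{equation}
\tfrac12\ln(1+\mu^{-2})\le\beta_m\le2\ln\mu-\ln2 .
\label{melt}
\end{equation}
We first read off the phase diagram and then prove
Eqs.~(\ref{main})--(\ref{melt}).

Since $\ln Z_N$ is convex in $(\beta,\beta\eta,\beta g)$, the
derivatives of Eq.~(\ref{main}) control the averages of $(m,b,y)/N$.
Where the first term is the largest, these tend to $(1,1,0)$. This is
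the spiral, and its entropy is exactly zero. Where the second is the
largest, $m/N$ stays positive while $b/N$ and $y/N$ vanish. This is the
zipped phase. Where the third is the largest, the limit is
$(0,0,2\lambda')$ and the strands are unzipped.

For $\eta>0$ the first two terms cross at a unique temperature
$T_t=1/\beta_t$. It lies below the melting temperature exactly when
\begin{equation}
\eta<\eta_*\equiv\frac{2\ln\mu}{\beta_m}-1 .
\end{equation}
Equation~(\ref{melt}) and $\mu<\sqrt8$ give $1/2<\eta_*<\infty$. For
$0<\eta<\eta_*$ there are therefore two zero-force transitions, and the
three phases meet at the single point
\begin{equation}
T_t=\frac{\eta}{s(\beta_t)},\qquad
g_t=T_t\,\lambda^{-1}\!\Big(\frac{1+\eta}{2T_t}\Big)>0 .
\label{triple}
\end{equation}
The first relation is an exact form of the energy balance of
Ref.~\cite{kgb}.

The spiral--zipped boundary is the vertical segment $T=T_t$,
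$0\le g\le g_t$. Its latent heat is
$1+\eta-\kappa'(\beta_t^-)\ge\eta$. The unzipping boundary $g_c(T)$
solves $2\lambda(\beta g_c)=\max\{(1+\eta)\beta,\kappa\}$, and $y/N$
jumps across it by $2\lambda'(\beta g_c)>0$ wherever $g_c>0$. All three
lines are thus first order, so the meeting point is a true triple point.
Implicit differentiation shows that the unzipping boundary has a corner
there:
\begin{equation}
g_c'(T_t^+)-g_c'(T_t^-)
=\frac{\beta_t\,[1+\eta-\kappa'(\beta_t^-)]}{2\lambda'(\beta_tg_t)}
\ge\frac{\ln2}{2}.
\end{equation}
As $\eta$ increases to $\eta_*$, the triple point moves to $g=0$,
$T=1/\beta_m$. For $\eta\ge\eta_*$ there is no zipped phase. This is the
end point of the line of triple points sketched in Ref.~\cite{kgb}.

For $0<\eta\le0.07$ there is also re-entrance around the triple point.
By Eq.~(\ref{lam}), $g_c<(1+\eta)/2$ on the spiral branch, and $g_c$
tends to this value as $T\to0$. On the other hand
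$T_t\le\eta/\ln2<1/8$, and $2\lambda(4.3)<8+\ln2\le\kappa(8)$ gives
$g_c(1/8)>4.3/8>(1+\eta)/2$. Heating at a force between $g_t$ and
$(1+\eta)/2$ therefore passes through the spiral, unzipped, zipped and
again unzipped phases.

We begin the proof with $\kappa$. A \emph{pair} is any two disjoint
self-avoiding walks $(P,Q)$, with arbitrary lengths and starting sites;
one may be empty. Its size $n$ is the total number of monomers. A
\emph{chain} is a set of front contacts $(p_i,q_j)$ that can be listed
with both $i$ and $j$ nondecreasing. For a general pair, $m$ denotes the
size of a largest chain. Since $i+j$ has fixed parity on contacts,
$m\le n/2$. Reversing both strands and exchanging their labels preserves
front contacts. We call this \emph{inverting} the pair.

In an anchored pair all front contacts form one chain, so the two
meanings of $m$ agree. Indeed, a front contact $(p_i,q_j)$ closes the
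polygon $q_j\dots q_1p_1\dots p_i$, and the rest of $P$ lies on its
left. A front contact from $q_{j'}$ with $j'<j$ leaves on its right, so
it cannot reach $p_{i'}$ with $i'>i$.

Let $Y_n$ be the sum of $\omega^m$ over pairs of size $n$, maximized
over the two starting sites. For a pair of size $n+n'$, draw a monotone
staircase in the $(i,j)$ plane through a largest chain, and cut both
strands at its point with $i+j=n$. At most eight contacts of the chain
are lost. Hence $Y_{n+n'}\le16\omega^8Y_nY_{n'}$, and
$2\lim n^{-1}\ln Y_n$ exists. We take this limit as the definition of
$\kappa$ and check below that anchored strands of equal length attain
it. Give each pair the weight
\begin{equation}
w=z^n\omega^m=e^{-sn/2}\omega^{m-n/2},\qquad z=e^{-\kappa/2},
\label{w}
\end{equation}
and note that $z^nY_n=e^{o(n)}$.

Clearly $\kappa$ is convex and $\kappa\ge\kappa(0)=2\ln\mu$. Because
$m\le n/2$, the function $s$ is nonincreasing. Any north-east path and
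its translate by $(1,-1)$ form a pair with one front contact per step,
apart from the ends. So $s\ge\ln2$. This proves Eq.~(\ref{s}) and the
upper bound in Eq.~(\ref{melt}).

For the lower bound, keep every second contact of a largest chain. No
two of these share a monomer. For any subset $S$ of them, let two
walkers follow $P$ and $Q$ and change strands at each contact of $S$.
Each walker traces a self-avoiding walk. Together these have $n+2|S|$
monomers, and their common edges are exactly $S$, so the map is
injective. For fixed starting sites and $x<1/\mu$ this gives
\[
\sum_{P,Q}x^n(1+x^2)^{m/2}\le\chi(x)^2<\infty ,
\]
where $\chi$ generates single walks by number of monomers. Thus
$\kappa=2\ln\mu$ when $\omega^2<1+\mu^{-2}$, and Eq.~(\ref{melt})
follows.

Each term of Eq.~(\ref{main}) is a lower bound on
$\liminf N^{-1}\ln Z_N$. For the third term, put $P$ in the upper and
$Q$ in the lower half plane. For the first, divide the lattice into
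$2\times2$ \emph{tiles}. A self-avoiding path of tiles carries a
\emph{ribbon} with $P$ on its left. The four sites of a tile are shared
$2+2$ between the strands, or $3+1$ at a turn, and in either case the
tile has two front contacts. The ribbon on a square spiral of tiles, cut
to $N$ monomers per strand, has $m,b=N-O(\sqrt N)$.

For the second term we may assume $z\mu<1$, since otherwise the third
covers it. Fix a small $\theta>0$ and put $\ell=\lfloor\theta N\rfloor$.
Take the pairs of size $3N$ with the best starting sites, and fix a
largest chain in each. Their total weight is $e^{o(N)}$. If $\ell$
consecutive monomers of a strand avoid the chain, the pair splits into
two pairs and a free walk, losing $O(1)$ contacts. Such pairs weigh at
most $(z\mu)^\ell e^{o(N)}$ and can be dropped.

In a remaining pair, successive contacts of the chain and the arcs
between them form polygons of at most $2\ell+2$ sites. Choose a polygon
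$\Pi$ reaching furthest right, and a vertical edge $e$ in its last
column. Inverting if necessary, we may suppose that at least $N$
monomers lie between the first contact and $\Pi$. Discard everything
after $\Pi$, and let the strands run around $\Pi$ in opposite senses to
the two ends of $e$. Then discard the beginning up to a suitable
contact, leaving between $N-3\ell$ and $N$ monomers. The resulting
half-pair starts on adjacent sites and ends on a vertical edge with
nothing to its right.

Only two pairs and $O(\ell)$ other monomers were discarded. So the
half-pairs, up to translation, weigh at least $e^{-O(\ell)-o(N)}$. This
remains true for some fixed choice of the two lengths and of the strand
that ends on top. Take any two half-pairs of this kind, rotate the
second by $\pi$, invert it, and join it to the first by two horizontal
segments. The strands now have equal length, and segments of at most
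$3\ell$ sites make that length $N$. A rigid motion puts the start at the
anchor. Hence $z^{2N}Z_N\ge e^{-O(\ell)-o(N)}$, and $\theta\to0$ gives
the bound.

The upper bound uses a height function on plaquettes. Crossing a bond of
$P$ exchanges the heights $2k$ and $2k+1$, for every integer $k$.
Crossing a bond of $Q$ exchanges $2k-1$ and $2k$. Other edges leave the
height unchanged. Around a site that is not a strand end, one crosses
either no bond or two with the same label. So the height is well defined
on any rectangle free of ends. An arc of $P$ there separates two fixed
heights $2k$ and $2k+1$, and we call $k$ its \emph{level}. Across
stripes the height changes with the maximal slope, and successive $P$
stripes have consecutive levels.

It follows that stripes are \emph{rigid}: a system of disjoint labelled
paths without ends that agrees with a stripe pattern outside a finite
set agrees with it everywhere. To see this, take the stripes horizontal.
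Along any column, the height difference between distant plaquettes on
either side of the finite set equals their distance. Every horizontal
edge between them must therefore be a bond. Labels and directions then
propagate along the rows. The same mechanism freezes the KDP
ferroelectric~\cite{nagle}.

Let $U$ be the set of sites of a pair that are buried at depth 62. The
central estimate is
\begin{equation}
\sum_{\text{anchored, size }n}w\,e^{s|U|/2}\le e^{o(n)} .
\label{key}
\end{equation}
It says that burial yields no free energy, even when the reward is large
enough for the perfect spiral to tie with the zipped phase. To prove it,
we cut the pair into a few pieces of two colours, remove the striped
regions, and reconnect each colour separately. The two colours then
overlap, and the overlaps record where the stripes were. Paying for an
attraction by relaxing self-avoidance is an idea used for weak
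attraction in Ref.~\cite{flips}. There are four steps.

(i) \emph{Pieces.} Divide the lattice into square cells of side
$\lceil n^{1/3}\rceil$. Call a monomer exceptional if it is within
distance 62 of another cell, or if its cell contains a strand end. By
averaging over shifts, we can place the cells so that $O(n^{2/3})$
monomers are exceptional.

Cut $P$ at every bond between cells, giving arcs $P_1,\dots,P_k$ with
$k=O(n^{2/3})$. For each $t<k$, cut $Q$ after its last monomer that has
a front contact with $P_1\cup\dots\cup P_t$. This gives consecutive arcs
$Q_1,\dots,Q_k$, some possibly empty. By the chain property, the
\emph{pieces} $(P_t,Q_t)$ retain all but $O(k)$ front contacts. Colour
each piece by the parity of the level of $P_t$ in its cell, or
arbitrarily if the cell contains an end.

(ii) \emph{Crystals.} Fix a division of the lattice into $30\times30$
blocks. A block is \emph{full} if, together with a margin of width 2, it
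lies in one cell without ends and agrees with a stripe pattern. Full
blocks that touch, even at a corner, have the same pattern. A
\emph{crystal} is a component of full blocks connected through their
sides. Apply rigidity to the configuration inside the outer boundary of
a crystal, continued outside by its pattern. Every enclosed block is
then full. So a crystal has no holes and is bounded by one simple closed
curve.

Let $I$ count the full blocks whose eight neighbours are full. Let $J$
count the other full blocks, called boundary blocks. A nonexceptional
site of $U$ lies in a block of the first kind, since the neighbouring
blocks and their margins are within distance 61 of it. Hence
\begin{equation}
|U|\le900I+O(n^{2/3}).
\label{U}
\end{equation}

We describe a crystal with horizontal stripes; the vertical case is the
same. Its front contacts group the rows into ribbons. Shift the outline
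of the crystal up by one row if necessary, so that it is a union of
tiles lying on these ribbons, $15\times15$ per block. Touching crystals
receive the same shift, so the crystals stay disjoint.

No bond touching a shifted crystal was cut in step (i). For $P$ this is
because the margin lies in the same cell. For a bond $q_jq_{j+1}$, each
of its two monomers has a unique front partner, and both partners lie in
the same arc $P_t$; so $q_j$ is not a cutting point. Every tile thus has
a colour, and the colours alternate from one row of tiles to the next.

(iii) \emph{Reconnection.} Regard tiles as sites of a coarser lattice.
Let $C_1$ and $C_2$ be the tiles of a crystal at distance 1 and 2 from
its complement. Since the boundary is a simple curve made of block
sides, these are two disjoint cycles. Each step of $C_1$ that does not
touch a convex corner faces a parallel step of $C_2$. A \emph{switch}
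replaces two facing steps by the other two sides of their square.

Treat the crystals one at a time, and the two colours separately. Delete
the ribbons of the given colour inside the crystal. The tiles where they
entered or left are called \emph{ports}. They lie on $C_1$, and their
number is even and positive. Going around $C_1$, join the first port to
the second by a ribbon, the third to the fourth, and so on. Call these
ribbons \emph{links}. Two ports are never neighbours, and the horizontal
neighbour of a convex corner is not a port. So every link has a step
facing $C_2$.

By the chain property, deleted ribbons occur in the same order on both
strands of a piece. The remnants between them are therefore pairs.
Remnants and links assemble into open and closed double strands, and
each closed one contains a link. At least one open double strand also
contains a link: follow a piece that met the crystal from its start to
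its first port.

Now lay a closed ribbon on $C_2$. Switch it with one link of each closed
double strand, and finally with one link of an open one. Each switch
merges a closed component into a different component. Hence no closed
component is left, and the number of open ones is unchanged. Orient each
open one from either end, inverting any remnant that is traversed
backwards. This keeps $P$ on the left at every port, so the labels
match. After all crystals and both colours have been treated, we again
have $k$ pairs, and those of one colour are mutually disjoint. We call
this list of pairs the \emph{image}.

(iv) \emph{Counting.} Every deleted or inserted tile has four monomers
and two front contacts. The contacts of successive remnants and tiles
form a chain. So the total of $m-n/2$ has fallen by at most the $O(k)$
lost in step (i).

The cycles $C_1$ and $C_2$ lie in the shifted boundary blocks and occupy
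at most $15^2-11^2=104$ tiles of each. They are used at most once per
colour. The image therefore has at least
\[
900I+4(225-2\cdot104)J=900I+68J
\]
fewer monomers than the original. Let $w'$ be the product of the weights
of its $k$ pairs. Equations (\ref{w}) and (\ref{U}), with $s\ge\ln2$,
give
\begin{equation}
w\,e^{s|U|/2}\le e^{O(n^{2/3})}\,2^{-34J}\,w' .
\label{gain}
\end{equation}

Next we bound the number of originals with a given image and a given
$J$. The sites occupied twice in the image include every $C_2$ and lie
in the union of the $C_1$ and $C_2$. So the blocks containing such sites
are the $J$ boundary blocks and, because of the shifts, at most $J$
others. There are at most $2^{2J}$ choices for the boundary blocks, and
at most $2^{4J}$ for those of their sides that bound a crystal. These
sides determine the crystals, whose patterns can be chosen in at most
$8^J$ ways. Restoring the stripes and the cut bonds, for which there are
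$n^{O(k)}$ choices, recovers all the original bonds and hence the
anchored pair. The number of originals is thus at most
$2^{9J}n^{O(k)}$, and with Eq.~(\ref{gain}) the sum over $J$ converges.

Finally, the sizes and starting sites of the $k$ pairs have $n^{O(k)}$
possible values, and their total size is at most $n$. For every
$\varepsilon>0$ we have $z^rY_r\le C_\varepsilon e^{\varepsilon r}$. The
sum of $w'$ over all images is therefore at most
$n^{O(k)}C_\varepsilon^ke^{\varepsilon n}$. Since $k=O(n^{2/3})$ and
$\varepsilon$ is arbitrary, Eq.~(\ref{key}) is proved.

The force is included by separating the tails, as for a walk pulled off
a wall~\cite{wall}. Cut each strand one monomer beyond the last front
contact, or after its first monomer if there is none. This leaves an
anchored body of some size $n$, whose last monomers are within distance
3, and two tails. All sites within distance 61 of a site buried at depth
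$M\ge64$ have front contacts, so they belong to the body with both their
bonds. Hence $b\le|U|/2$, with $U$ taken in the body. Using $|U|\le n$,
\[
\omega^{m+\eta b}\le
e^{\frac n2\max\{\kappa,\,(1+\eta)\beta\}}\;w\,e^{s|U|/2}.
\]
The tails, treated as independent pulled walks, contribute at most
$e^{(2N-n)\lambda(\beta g)+o(N)}$. Summing with Eq.~(\ref{key}) gives
the upper bound and completes the proof of Eq.~(\ref{main}).

Rigidity also gives an exact result without the burial condition.
Consider model A with the three-body term of Refs.~\cite{kgb,baiesi}.
Its energy is $-c+\delta t-gy$, where $c$ counts all contacts and $t$
counts collinear triples $PQP$ or $QPQ$ on consecutive sites. We show
that for every $\delta<0$ and $g\ge0$,
\begin{equation}
G=2\max\{(1+|\delta|)\beta,\ \lambda(\beta g)\}
\quad\text{if } T\le|\delta|/11 .
\label{delta}
\end{equation}
The square spiral and the half-plane walks give the lower bound.

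For the upper bound, let the body consist of each strand up to its last
monomer in contact with the other, and let $n$ be its size. Call a
monomer of the body \emph{good} if it is the centre of a triple and not
an end of the body. Let $d$ count the remaining, \emph{bad}, monomers. A
good monomer is straight and has no empty neighbour. Adjacent good
monomers belong to the same stripe pattern if directions are ignored,
and the proof of rigidity applies to such patterns as well.

Group the bad monomers into clusters, allowing diagonal adjacency. The
exterior boundary of a cluster, including diagonal neighbours, is
connected by lattice edges~\cite{timar}. It is therefore entirely empty
or entirely good. In the first case it surrounds the whole body, and the
cluster contains the rightmost monomers. So at most one cluster is of
this kind.

In the second case the cluster $F$ must contain a strand end. Suppose it
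does not. Replace the clusters enclosed by $F$, innermost first, by the
stripes that surround them. This removes all enclosed ends and leaves
$F$ and its neighbours unchanged. Rigidity then makes the monomers of
$F$ good, a contradiction. There are thus at most five clusters.

At most $(7e)^r$ clusters of size $r$ contain a given
site~\cite{bollobas}, and each site has at most 11 arrangements of
bonds. These data determine the body, because good monomers go straight.
The number of bodies with given $n$ and $d$ is hence at most
$n^{O(1)}210^d$.

Let $h$ be the vertical distance between the last monomers of the body.
Each of them touches the other strand, so both strands meet every row
strictly between them. The leftmost and rightmost monomers of such a row
are distinct and bad, and each has an empty neighbour. Hence
$d\ge2(h-1)$ and $c\le n-h+3$. Also $t\le n-d+8$. Therefore
\[
c+|\delta|t+gh\le(1+|\delta|)(n-h)+gh-\tfrac12|\delta|d+O(1).
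\]
For $T\le|\delta|/11$ we have $210\,e^{-\beta|\delta|/2}<1$, and the sum
over $d$ converges. Since $h\le n$ and $\beta g\le\lambda(\beta g)$, the
bodies of size $n$ contribute at most
$n^{O(1)}e^{n\max\{(1+|\delta|)\beta,\lambda(\beta g)\}}$. Adding the
tails as before proves Eq.~(\ref{delta}).

An arbitrarily weak three-body attraction thus freezes the spiral of
model A over an interval of positive temperatures. There it unzips by a
direct first-order transition, on the line
$\lambda(\beta g)=(1+|\delta|)\beta$. For $\delta<0$ this excludes the
alternative diagrams of Ref.~\cite{kgb} in which the intermediate phase
survives under force down to $T\to0$.

In summary, the force induced coexistence of spiral, zipped and unzipped
phases holds rigorously for two self-avoiding strands with a cooperative
interaction of finite range. The vertical boundary, the corner in the
critical force and the end point of the triple line all follow from
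Eq.~(\ref{main}). Two questions remain. We have not proved that the
triple point survives down to $M=0$, the case studied numerically in
Ref.~\cite{kgb}. Nor have we proved that $\eta_*>1$, although
identifying $1/\beta_m$ with the zipping temperature $1.51(4)$ measured
at $\delta=1.5$~\cite{baiesi} would give $\eta_*\approx1.9$.

\begin{thebibliography}{99}
\bibitem{ps} D. Poland and H. A. Scheraga, J. Chem. Phys. {\bf 45},
1464 (1966).
\bibitem{bhat} S. M. Bhattacharjee, J. Phys. A {\bf 33}, L423 (2000);
D. K. Lubensky and D. R. Nelson, Phys. Rev. Lett. {\bf 85}, 1572 (2000).
\bibitem{directed} D. Marenduzzo, A. Trovato and A. Maritan, Phys. Rev.
E {\bf 64}, 031901 (2001); N. R. Beaton and A. L. Owczarek,
arXiv:2007.02495.
\bibitem{kbs} R. Kapri, S. M. Bhattacharjee and F. Seno, Phys. Rev.
Lett. {\bf 93}, 248102 (2004).
\bibitem{kgb} S. Kumar, D. Giri and S. M. Bhattacharjee, {\it Force
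induced triple point for interacting polymers}, cond-mat/0407261.
\bibitem{baiesi} E. Orlandini, F. Seno and A. L. Stella, Phys. Rev.
Lett. {\bf 84}, 294 (2000); M. Baiesi, E. Carlon, E. Orlandini and
A. L. Stella, Phys. Rev. E {\bf 63}, 041801 (2001).
\bibitem{osaw} D. Bennett-Wood, J. L. Cardy, S. Flesia, A. J. Guttmann
and A. L. Owczarek, J. Phys. A {\bf 28}, 5143 (1995); G. T. Barkema and
S. Flesia, cond-mat/9603193.
\bibitem{pd} T. Prellberg and B. Drossel, cond-mat/9704100.
\bibitem{wall} E. J. Janse van Rensburg and S. G. Whittington, J. Phys.
A {\bf 46}, 435003 (2013); A. J. Guttmann, I. Jensen and S. G.
Whittington, J. Phys. A {\bf 47}, 015004 (2014).
\bibitem{pt} A. P\"onitz and P. Tittmann, Electron. J. Combin. {\bf 7},
R21 (2000).
\bibitem{iv} D. Ioffe and Y. Velenik, arXiv:0710.3095. They prove that
for $f>0$ the displacement per step concentrates exponentially on a
nonzero value, which gives the stated properties of $\lambda'$.
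\bibitem{beaton} N. R. Beaton, arXiv:1407.1917. The equality also
follows by cutting a walk at a lowest point: the first part gains
nothing from the force, and half-plane walks have free energy at least
$\ln\mu$.
\bibitem{nagle} J. F. Nagle, Commun. Math. Phys. {\bf 13}, 62 (1969).
\bibitem{flips} D. Ueltschi, math/0202248; A. Hammond and T. Helmuth,
arXiv:1712.07673.
\bibitem{timar} \'A. Tim\'ar, Proc. Amer. Math. Soc. {\bf 141}, 475
(2013). The exterior boundary consists of the sites at distance 1 from
the cluster that can be joined to infinity by a lattice path avoiding
it.
\bibitem{bollobas} In a graph of maximal degree $\Delta\ge3$, at most
$[e(\Delta-1)]^r$ connected sets of $r$ vertices contain a given vertex;
see B. Bollob\'as, {\it The Art of Mathematics} (Cambridge University
Press, 2006).
\end{thebibliography}
\end{document}
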